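\documentclass[12pt]{amsart}

\usepackage{amsfonts}

\title[Schwarz Reflection Geometry via Vector Fields]
{Schwarz Reflection Geometry via Vector Fields: \\ A Short Proof of the Geodesic Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\del}{{\partial}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{abstract}
The theorem of Calini and Langer identifying continuous Schwarzian reflection
with geodesic motion in a symmetric space of analytic curves is given a short,
self-contained proof, by treating variations of a Schwarz function as
holomorphic vector fields.
\end{abstract}
\maketitle

\section{Introduction}

A {\it regular analytic curve} in the complex plane is the fixed set of an
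antiholomorphic involution, and so serves as a mirror for the curves near it.
The set $\Lambda$ of unparametrized analytic curves thus carries a local
{\it multiplication}, $\Gamma_{1}\cdot\Gamma_{2}$ being the image of
$\Gamma_{2}$ in the mirror $\Gamma_{1}$. Calini and Langer
\cite{Calini-Langer-I} found that when reflection is iterated in infinitesimal
steps, the {\it Schwarz function} $S(t,z)$ of the moving curve obeys a second
order PDE (Equation~\ref{evolution}). Their main theorem, Theorem~3 of the arXiv
version, says that this PDE is the {\it geodesic equation} of an explicit
symmetric connection $\nabla$ on $\Lambda$; that $\nabla$ is the {\it canonical
connection} of the multiplication, in the sense of \cite{Loos}; and that
$\nabla$ is conformally invariant, with covariant-constant curvature. We reprove
all of these statements (Theorem~\ref{main}).

The proof rests on one change of variable. A variation $X$ of $S$ is replaced by
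the holomorphic vector field $\xi=X/S'$. Covariant differentiation in the
direction $X=\del S/\del r$ then becomes the operator
$$D_{r}=\del_{r}-\tfrac{1}{2}[\xi,\ \cdot\ ],$$
and the variations tangent to $\Lambda$ are those with $\bar{X}\circ S=-\xi$.
One differentiation of this last identity shows that $\nabla$ takes its values
in the tangent spaces of $\Lambda$. Conformal invariance holds because conformal
maps preserve brackets, and the curvature is covariant-constant by the Jacobi
identity. The canonical connection is read off from a composition of three
first order expansions.

For comparison, tangency is proved in \cite{Calini-Langer-I} by passing to a
parametrization of the curves, expressing four second derivatives of $S$ through
it, and collecting terms until the coefficients are seen to be real. The
canonical connection is computed there from five chain rule identities for
$S^{-1}$, and the vanishing of $\nabla R$ is sketched from the general theory of
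symmetric spaces. Here no parametrization enters the computations, no second
derivative of an inverse function is needed, and nothing is taken from symmetric
space theory except the definition of the canonical connection.

The underlying idea is classical. On a Lie group, $D_{r}$ is the torsion-free
connection of Cartan and Schouten \cite{Cartan-Schouten}, whose curvature is the
double bracket of Equation~\ref{curvature}. Computing on a symmetric space with
a Lie algebra valued one-form is likewise standard; see
\cite[Chapter~1]{Burstall-Rawnsley}. For analytic curves, the role of the Witt
algebra is announced in \cite{Calini-Langer-I} and developed in
\cite{Calini-Langer-II}. We therefore claim no novelty for the bracket formulas
themselves; the contribution is the short path from them to the whole theorem.

Two other approaches should be mentioned. The general theorems on
infinite-dimensional symmetric spaces in \cite{Bertram} and \cite{Klotz}
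presuppose a manifold structure, which $\Lambda$ has not been given. Lotay and
Pacini \cite{Lotay-Pacini} construct a formal connection on the space of totally
real submanifolds, which for analytic plane curves has the geodesics considered
here. Their construction uses immersions modulo reparametrization, so to deduce
Theorem~\ref{main} from it one must still pass to Schwarz functions and compare
with the multiplication.

In \S2 we fix notation and describe the tangent vectors to $\Lambda$. The
theorem is stated and proved in \S3. In \S4 the same formulas are used to recover
the link between geodesics and iterated reflection. The {\it Appendix}, which
the proof does not use, relates the computations to the usual formalism.

\section{The Schwarz function and its variations}

Primes will denote derivatives in the complex variable, and subscripts
derivatives in real parameters. The {\it conjugate} of a holomorphic function
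$f$ is the holomorphic function $\bar{f}(z)=\overline{f(\bar{z})}$. Conjugation
commutes with sums, products, composition, and both kinds of derivative.

An {\it analytic curve} is an image $\Gamma=w(\mathbb{R})$, where $w$ is
holomorphic near $\mathbb{R}$ and $w'\neq 0$; for a closed curve, $w$ is
periodic. Its {\it Schwarz function} $S=\bar{w}\circ w^{-1}$ is the unique
holomorphic function near $\Gamma$ with $S(z)=\bar{z}$ on $\Gamma$ (see
\cite{Davis}). If $\Gamma$ is not simple, we work with one branch at a time. We
identify $\Gamma$ with $S$. The definition gives
\begin{equation}
\bar{S}\circ S=Id, \qquad \mbox{hence} \qquad \bar{S}'\circ S=1/S'.
\label{inverse}
\end{equation}
Replacing $w$ by $\varphi\circ w$, we see that a conformal map $\varphi$ acts on
$\Lambda$ by
\begin{equation}
\lambda(\varphi)S=\bar{\varphi}\circ S\circ\varphi^{-1}. \label{action}
\end{equation}
Reflection in $\Gamma$ is the map $z\mapsto\bar{S}(\bar{z})$. It takes a nearby
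curve with Schwarz function $T$ to the curve with Schwarz function
$\lambda(\bar{S})\bar{T}$, that is,
\begin{equation}
S\cdot T=S\circ T^{-1}\circ S. \label{product}
\end{equation}

As in \cite{Calini-Langer-I}, the geometry of $\Lambda$ is {\it formal}: no
charts are introduced, and all statements concern families. A {\it family} in
$\Lambda$ consists of the Schwarz functions of curves $w$ depending smoothly on
finitely many real parameters, and a {\it path} is a one-parameter family. The
{\it tangent space} $T_{S}\Lambda$ is the set of velocities $X=S_{r}$ of paths
through $S$. A {\it vector field along a family} is a function $Y$, holomorphic
in $z$ and smooth in the parameters, which is tangent to $\Lambda$ at each member
of the family. Our identities are local along the curve; on a non-compact curve
they are read on relatively compact subarcs, for small changes of the parameters.

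Given holomorphic functions $X$, $Y$, $Z$ near the curve $S$, we always write
$$\xi=X/S',\qquad \eta=Y/S',\qquad \zeta=Z/S'.$$
These are regarded as holomorphic vector fields in the plane, with the Lie
bracket $[\xi,\eta]=(\ad\xi)\eta=\xi\eta'-\xi'\eta$.

\begin{prop}[Tangent vectors] \label{tangent}
A holomorphic function $X$ belongs to $T_{S}\Lambda$ if and only if
\begin{equation}
\bar{X}\circ S=-\xi. \label{criterion}
\end{equation}
In particular, $T_{S}\Lambda$ is a real vector space.
\end{prop}

\begin{proof}
Differentiating $\bar{S}\circ S=Id$ along a path gives
$\bar{X}\circ S+X/S'=0$. Conversely, Equations~\ref{criterion} and
\ref{inverse} imply $\bar{\xi}\circ S=-\xi S'=-X$. The path
$\lambda(Id-\frac{r}{2}\xi)S$ therefore has initial velocity
$-\frac{1}{2}\bar{\xi}\circ S+\frac{1}{2}S'\xi=X$.
\end{proof}

In the same way, any two tangent vectors $X$, $Y$ at $S$ are the coordinate
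velocities of a two-parameter family, namely
$\lambda(Id-\frac{r}{2}\xi-\frac{t}{2}\eta)S$.

\section{The connection on $\Lambda$ and its curvature}

The equation of {\it continuous Schwarzian reflection} is
\begin{equation}
S_{tt}-\frac{S_{t}S_{t}'}{S'}=0. \label{evolution}
\end{equation}
For a vector field $Y$ along a path with velocity $X=S_{r}$, put
\begin{equation}
\nabla_{X}Y=Y_{r}-\frac{X'Y+XY'}{2S'}=Y_{r}-\frac{(XY)'}{2S'}. \label{nabla}
\end{equation}
Here $Y_{r}$ is the flat derivative in the ambient linear space of holomorphic
functions, written $\overline{\nabla}_{X}Y$ in \cite{Calini-Langer-I}.

We also recall from \cite{Loos} the definition of the {\it canonical connection}
$\nabla^{\mu}$ of a multiplication $\mu(P,Q)=P\cdot Q$. If $A(r)$ and $B(t)$ are
paths through $P$ with initial velocities $X$ and $Y$, then $\nabla^{\mu}_{X}Y$
acts on functions $F$ at $P$ by
\begin{equation}
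(\nabla^{\mu}_{X}Y)[F]=X[Y[F]]
+\tfrac{1}{2}\,\del_{r}\del_{t}F\big(A(r)\cdot B(t)\big)\big|_{r=t=0}.
\label{canonical}
\end{equation}
As in \cite{Calini-Langer-I}, $F$ is a function on the ambient linear space, and
all that is asked of it is the chain rule to second order. (The real and
imaginary parts of the evaluations $S\mapsto S(z_{0})$ are such functions, and
they already separate tangent vectors.)

\begin{thm}[Calini and Langer] \label{main}
{\rm a)} Equation~\ref{nabla} defines a symmetric affine connection on
$\Lambda$, whose geodesic equation $\nabla_{S_{t}}S_{t}=0$ is
Equation~\ref{evolution}.

{\rm b)} This connection is the canonical connection of the multiplication
{\rm (\ref{product})}. It is conformally invariant, and its Riemann tensor is
covariant-constant. Explicitly,
\begin{equation}
R(X,Y)Z=-\tfrac{1}{4}S'\,[[\xi,\eta],\zeta]. \label{curvature}
\end{equation}
\end{thm}

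\begin{proof}
Since $\eta_{r}=Y_{r}/S'-X'Y/S'^{2}$ and $XY'-X'Y=S'^{2}[\xi,\eta]$,
Equation~\ref{nabla} may be written
\begin{equation}
\nabla_{X}Y=S'D_{r}\eta, \qquad D_{r}=\del_{r}-\tfrac{1}{2}\ad\xi. \label{D}
\end{equation}

{\it The connection.} The operator $\nabla$ differs from the flat derivative by
a symmetric bilinear term, so it has the linearity and Leibniz properties of a
connection, and no torsion. Setting $X=Y=S_{t}$ gives Equation~\ref{evolution}.
For a), it remains to show that $W=\nabla_{X}Y$ is tangent to $\Lambda$.

By Proposition~\ref{tangent}, $\bar{X}\circ S=-\xi$ and $\bar{Y}\circ S=-\eta$.
Differentiating the second identity in $r$, with $S_{r}=\xi S'$, gives
$\bar{Y}_{r}\circ S=-\eta_{r}+\xi\eta'$. Also $(f'/\bar{S}')\circ S=(f\circ S)'$
for any $f$, by Equation~\ref{inverse}. Taking $f=\bar{X}\bar{Y}$, we obtain
$$\bar{W}\circ S=-\eta_{r}+\xi\eta'-\tfrac{1}{2}(\xi\eta)'=-D_{r}\eta=-W/S'.$$
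Thus $W$ is tangent, by Proposition~\ref{tangent}.

{\it The canonical connection.} Write
$A\cdot B=A\circ(B^{-1}\circ P)\circ(P^{-1}\circ A)$. Modulo $r^{2}$ and
$t^{2}$, the three factors are $P+rX$, $Id-t\eta$ and $Id+r\xi$. The first two
compose to $P+rX-tY-rtX'\eta$, and so
\begin{equation}
A\cdot B\equiv P+2rX-tY-rt\,(X'\eta+Y'\xi). \label{expansion}
\end{equation}
As $X'\eta+Y'\xi=(XY)'/P'$, the two terms of Equation~\ref{canonical} are
$$d^{2}F(X,Y)+dF(Y_{r}) \qquad\mbox{and}\qquad
-d^{2}F(X,Y)-dF\big((XY)'/2P'\big).$$
Their sum is $dF(\nabla_{X}Y)$, so $\nabla^{\mu}=\nabla$.

{\it Conformal invariance.} Let tildes denote images under $\lambda(\varphi)$.
Differentiating $\tilde{S}\circ\varphi=\bar{\varphi}\circ S$ in a direction $Y$,
and also in $z$, and dividing, we find $\tilde{\eta}\circ\varphi=\varphi'\eta$.
So $\lambda(\varphi)$ acts on $\xi$ and $\eta$ by the push-forward
$\varphi_{*}$ of vector fields. This commutes with $\del_{r}$ and preserves
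brackets, hence preserves Equation~\ref{D}.

{\it The curvature.} Take a two-parameter family, with $X=S_{r}$ and $Y=S_{t}$.
By Equation~\ref{D}, the symmetry $\nabla_{X}Y=\nabla_{Y}X$ reads
$\eta_{r}-\xi_{t}=[\xi,\eta]$. Therefore
$$D_{r}D_{t}-D_{t}D_{r}
=-\tfrac{1}{2}\ad(\eta_{r}-\xi_{t})+\tfrac{1}{4}\ad[\xi,\eta]
=-\tfrac{1}{4}\ad[\xi,\eta],$$
which is Equation~\ref{curvature}. Finally, along any path with parameter $u$,
the operator $D_{u}$ is a derivation of the bracket, by the product rule and the
Jacobi identity. For any three vector fields along the path, then,
$$D_{u}[[\xi,\eta],\zeta]
=[[D_{u}\xi,\eta],\zeta]+[[\xi,D_{u}\eta],\zeta]+[[\xi,\eta],D_{u}\zeta].$$
By Equations~\ref{curvature} and \ref{D}, this says $\nabla R=0$.
\end{proof}

\begin{rem}
At the real axis, $S=Id$, the tangent vectors are the functions with
$\bar{X}=-X$, that is, those which are imaginary on $\mathbb{R}$. The tangency
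computation reduces there to $Y_{r}+\bar{Y}_{r}=(XY)'$, so that
$\nabla_{X}Y=\frac{1}{2}(Y_{r}-\bar{Y}_{r})$. In other words, along
$\mathbb{R}$ one differentiates covariantly by discarding the real part of the
ordinary derivative.
\end{rem}

\section{Geodesics and iterated reflection}

Equations~\ref{D} and \ref{expansion} also yield the description of continuous
reflection given in \cite[\S\S3--4]{Calini-Langer-I}.

\begin{cor}[Continuous reflection]
Let $S(t)$ be a path with $S(0)=P$, let $g=S_{t}(0)/P'$, and let $\phi^{t}$ be
the local flow of the holomorphic vector field $g$. For small $t$ and $u$, the
following are equivalent:

{\rm i)} $S(t)$ is a geodesic;

{\rm ii)} $S_{t}=gS'$;

{\rm iii)} $S(t)=P\circ\phi^{t}$;

{\rm iv)} $S(t)\cdot S(u)=S(2t-u)$.

\noindent
In this case, the curve $S(t)$ is the image of the curve $P$ under $\phi^{-t/2}$.
\end{cor}

\begin{proof}
With $\xi=S_{t}/S'$ we have $D_{t}\xi=\xi_{t}$, so i) is equivalent to ii). If
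ii) holds, then $S(t)\circ\phi^{-t}$ has zero $t$-derivative, which gives iii).
Next, iii) implies iv) by cancellation in Equation~\ref{product}. If iv) holds,
apply $\del_{t}\del_{u}$ to it at $u=t$. By Equation~\ref{expansion} the result
is $-(S_{t}^{2})'/S'=-2S_{tt}$, which is i).

For the last statement, the identity $\bar{g}\circ P=-P'g$ from the proof of
Proposition~\ref{tangent} says that $P$ carries $g$ to $-\bar{g}$. Hence
$\overline{\phi^{-t/2}}\circ P=P\circ\phi^{t/2}$, and
$\lambda(\phi^{-t/2})P=P\circ\phi^{t}$.
\end{proof}

\begin{example}{\em The curvature of the space of circles}
\newline\indent
At $S=Id$, let $X=ia$, $Y=ib$, $Z=ic$, with $a$, $b$, $c$ real on $\mathbb{R}$.
Expanding the brackets in Equation~\ref{curvature} gives
$$R(X,Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y, \qquad
\langle ia,ib\rangle=\tfrac{1}{4}(a'b'-ab''-a''b).$$
Variations through circles correspond to polynomials
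$a=a_{2}z^{2}+a_{1}z+a_{0}$. On these, $\langle\ ,\ \rangle$ is independent of
$z$, and $4\langle ia,ia\rangle=a_{1}^{2}-4a_{0}a_{2}$. We thus recover the
Lorentzian metric of constant curvature $1$ on the space of circles, in
agreement with the hyperboloid model in \cite{Calini-Langer-I}.
\end{example}

\section{Appendix: symmetric space formalism}

{\bf The axioms:\ } The algebraic axioms of \cite{Loos},
$$P\cdot P=P,\qquad P\cdot(P\cdot Q)=Q,\qquad
P\cdot(Q\cdot T)=(P\cdot Q)\cdot(P\cdot T),$$
follow from Equation~\ref{product} by cancellation. The remaining axiom asks that
$P$ be an isolated fixed point of $Q\mapsto P\cdot Q$. Its infinitesimal form is
the term $-tY$ in Equation~\ref{expansion}.

\medskip

{\bf The two flat connections:\ } If Schwarz functions are thought of as
elements of a group under composition, then $\xi=S_{r}/S'$ is the left
logarithmic derivative. The left and right flat connections of
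\cite{Cartan-Schouten} are
$$S'(Y/S')_{r}=Y_{r}-X'Y/S', \qquad
(Y\circ S^{-1})_{r}\circ S=Y_{r}-XY'/S',$$
and $\nabla$ is their mean. The involution $S\mapsto\bar{S}^{-1}$ fixes $\Lambda$
and interchanges the two. This is the reason behind the tangency computation
in \S3.

\medskip

{\bf Non-commuting vector fields:\ } We computed the curvature on coordinate
fields, and nothing changes for general vector fields $X$, $Y$ on $\Lambda$. Let
$V$ be their Lie bracket on $\Lambda$, put $\nu=V/S'$, and write
$D_{X}=X[\,\cdot\,]-\frac{1}{2}\ad\xi$. Symmetry of $\nabla$ now reads
$X[\eta]-Y[\xi]-\nu=[\xi,\eta]$, and again
$$D_{X}D_{Y}-D_{Y}D_{X}-D_{V}
=-\tfrac{1}{2}\ad\big(X[\eta]-Y[\xi]-\nu\big)+\tfrac{1}{4}\ad[\xi,\eta]
=-\tfrac{1}{4}\ad[\xi,\eta].$$

\end{document}
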